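\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Cp}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\unif}{{\rm unif}}

\begin{document}

\title[Infinitesimal form boundedness in arbitrary order]
{Infinitesimal form boundedness\\ for Schr\"odinger operators\\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the distributions $Q$ on $\R^n$ that have form bound zero relative to $(-\Delta)^s$, for every $s>0$ and $n\ge1$. The condition is that the nonnegative function $|(1-\Delta)^{-s/2}Q|^2$ have the same property, and it can be expressed through Bessel capacities. For $s=1$ this is a theorem of Maz'ya and Verbitsky. We also give a two-sided criterion for an arbitrary prescribed function $C(\epsilon)$ in the infinitesimal inequality, and we describe Trudinger's subordination property in all orders.

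These results rest on a description of the pointwise multipliers from $H^{s,p}$ to $H^{-t,q}$ for $s,t>0$, $1<p\le q<\infty$ and $n/p-n/q<\min(s,t)$. In particular, we obtain a form boundedness criterion for the polyharmonic Schr\"odinger operator.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives necessary and sufficient conditions for a real- or complex-valued potential $Q\in\D'(\R^n)$ to be \emph{infinitesimally form bounded} with respect to $(-\Delta)^s$, where $s$ is any positive number. This means that for every $\epsilon>0$ there is $C(\epsilon)>0$ such that
\begin{equation}\label{inf}
|\langle Q,|u|^2\rangle|\le \epsilon\,\|(-\Delta)^{s/2}u\|_{2}^2+C(\epsilon)\,\|u\|_{2}^2,
\qquad u\in C_0^\infty(\R^n).
\end{equation}
For real $Q$, the KLMN theorem \cite{RS} then defines $(-\Delta)^s+Q$ as a semibounded self-adjoint operator with form domain $H^{s,2}$. Since $Q$ may oscillate, a criterion has to take account of cancellation.

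For $s=1$ the problem was solved by Maz'ya and Verbitsky \cite{MV4}, who built on their form boundedness criterion \cite{MV2} and later treated general operators of second order \cite{MV5}. They mention higher order elliptic operators as a possible further application of their methods. We prove that, for every $s>0$, inequality \eqref{inf} holds for all $\epsilon$ if and only if the same is true with $Q$ replaced by $|\Gamma|^2$, where
\begin{equation}\label{Gamma}
\Gamma=(1-\Delta)^{-s/2}Q .
\end{equation}
The result is quantitative: Theorem~\ref{TII} decides, up to a constant factor, which pairs $(\epsilon,C(\epsilon))$ are admissible for a given $Q$.

The main obstacle is that a criterion for ordinary form boundedness was not available in higher order. That is the problem of describing the multipliers from $H^{s,2}$ to $H^{-s,2}$. It was solved for $s=1$ in \cite{MV2}, for $s=\frac12$ in \cite{MV3}, and for $0<s<1$ by Cascante, F\`abrega and Ortega \cite{CFO}, \cite{CO}. For $s>n/2$ capacities play no role, and the answer is a uniformly local Sobolev space \cite{BaS}. Belyaev and Shkalikov \cite{BeS} extended that description to multipliers from $H^{s,p}$ to $H^{-t,q}$ when $p\le q$, $s\ge t$ and $s>n/p$, and in the dual case. For $s=t$ below this threshold they obtained two-sided embeddings. Multipliers from $\dot H^{s,2}$ to $\dot H^{-t,2}$ with $s\ne t$ were described by Gala and Lemari\'e-Rieusset \cite{GL}; see also \cite{Ge} and the book \cite{MS}. Recent work on infinitesimal bounds in fractional and higher order, such as \cite{Ch} and the papers discussed there, concerns inequalities that involve only $|Q|$.

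To our knowledge, no criterion was known for $1<s\le n/2$, a range that includes $\Delta^2+Q$ in every dimension $n\ge4$. Theorem~\ref{TIII} covers this range. More generally, it describes the multipliers from $H^{s,p}$ to $H^{-t,p}$ for all $s,t>0$ and $1<p<\infty$, and it allows different exponents of integrability as well.

The second part of the paper concerns the subordination property of Trudinger \cite{Tru}: there are $c,\epsilon_0>0$ such that
\begin{equation}\label{tru}
\text{\eqref{inf} holds with } C(\epsilon)=c\,\epsilon^{-\beta}\quad\text{for all }0<\epsilon<\epsilon_0 .
\end{equation}
We show that balls can replace capacities up to a square Dini sum. As a result, \eqref{tru} is equivalent to a Morrey, bmo or H\"older--Zygmund condition on $\Gamma$, according as $\beta>1$, $\beta=1$ or $\beta<1$. The case $s=1$ is due to Maz'ya and Verbitsky \cite{MV4}.

The necessity proofs in \cite{MV2}, \cite{MV4} factor a test function through a power of an equilibrium potential, and so require estimates for derivatives of the reciprocal of that potential. We use no factorization. We test the form only on pairs $u,v$ with $u=1$ on the support of $v$. This shows that on each bounded open set $\Omega$ the potential agrees with an element of $H^{-t,q}$ whose norm is controlled by the capacity of $\Omega$. We apply this to the level sets of the maximal function of $\chi_e$, for a compact set $e$. The difference of two consecutive extensions solves a homogeneous equation, and hence is small on $e$. This gain exceeds the growth of the capacities of the level sets.

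Several ingredients have precedents. Enlarging a set while controlling its capacity is central to the work of Arcozzi, Rochberg, Sawyer and Wick on the Dirichlet space \cite{ARSW}. Lemmas~\ref{Lcap} and~\ref{Lsym} are variants of results of Maz'ya and Verbitsky \cite{MV1}, and of Ooi and Phuc \cite{OP}, on $A_1$ weights and singular integrals in capacitary spaces; we prove the forms we need. The sufficiency proof uses Bony's paraproducts \cite{Bo}, which were applied to multipliers in \cite{GL}, \cite{Ge}.

The results are stated in Sec.~\ref{S2}. Sec.~\ref{S3} contains the localization estimates, and Sec.~\ref{S4} treats nonnegative potentials. Theorems~\ref{TI}--\ref{TIII} are proved in Sec.~\ref{S5}, and Theorems~\ref{TIV} and~\ref{TV} in Sec.~\ref{S6}.

\section{Main results}\label{S2}

Throughout, $n\ge1$. We write $B_\delta(x)$ for an open ball, $m_B(f)$ for the mean of $f$ over $B$, and $M$ for the uncentered maximal operator over open balls. The space $L^q_\unif$ has norm $\sup_x\|f\|_{L^q(B_1(x))}$. Constants in $\lesssim$ and $\asymp$ depend only on $n$ and the exponents, unless stated otherwise. Put
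$$
\Lambda_\delta=(\delta^{-2}-\Delta)^{1/2},\qquad \Lambda=\Lambda_1,\qquad
\|u\|_{s,p}=\|\Lambda^su\|_{p}.
$$
The last expression is the norm of the Bessel potential space $H^{s,p}$. For $s>0$ we have $\Lambda^{-s}f=G_s\star f$, where $G_s$ is the Bessel kernel. The Bessel capacity is
$$
\Cp_{s,p}(E)=\inf\{\|f\|_p^p:\ f\ge0,\ G_s\star f\ge1\text{ on }E\}.
$$
The letter $e$ always denotes a compact set of positive Lebesgue measure.

Fix a radial $\varphi\in C_0^\infty$ with $\varphi(\xi)=1$ for $|\xi|\le1$ and $\varphi(\xi)=0$ for $|\xi|\ge2$. Let $S_j=\varphi(2^{-j}D)$, $P_0=S_0$, and $P_j=S_j-S_{j-1}$ for $j\ge1$. The H\"older--Zygmund space $B^\theta_{\infty,\infty}$ is defined by $\|P_jf\|_\infty=O(2^{-j\theta})$. The space bmo consists of the $f\in L^2_\unif$ whose $L^2$ mean oscillations over balls of radius at most $1$ are bounded.

For tempered $Q$ we set $\Gamma_\delta=\Lambda_\delta^{-s}Q$, so that $\Gamma_1$ is the distribution $\Gamma$ in \eqref{Gamma}. A condition imposed on $\Gamma$ or $\Gamma_\delta$ is understood to include the requirement that $Q$ be tempered.

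\begin{mainthm}\label{TI}
Let $s>0$ and $Q\in\D'(\R^n)$. The following are equivalent.

{\rm(i)} $Q$ is infinitesimally form bounded with respect to $(-\Delta)^s$.

{\rm(ii)} $\Gamma\in L^2_\loc$, and $|\Gamma|^2$ is infinitesimally form bounded with respect to $(-\Delta)^s$.

{\rm(iii)} $\Gamma\in L^2_\unif$ and, in case $2s\le n$,
\begin{equation}\label{capcond}
\lim_{\delta\to+0}\ \sup_{\diam e\le\delta}\ \frac{\int_e|\Gamma|^2\,dx}{\Cp_{s,2}(e)}=0 .
\end{equation}
If $s$ is an integer, these are also equivalent to:

{\rm(iv)} $Q=\sum_{|\alpha|\le s}\partial^\alpha g_\alpha$, where $g_\alpha\in L^2_\loc$ and $\sum|g_\alpha|^2$ is infinitesimally form bounded with respect to $(-\Delta)^s$.

In {\rm(iv)} one can take $g_\alpha=c_\alpha\partial^\alpha(1-\Delta)^{-s}Q$, where the $c_\alpha$ are defined by $(1-\Delta)^s=\sum_{|\alpha|\le s}c_\alpha\partial^{2\alpha}$.
\end{mainthm}

\begin{remark}
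For $s=1$ this is Theorem~I of \cite{MV4}, in the form given in Remark~2.1 of that paper, together with the capacitary criterion of its Theorem~II.
\end{remark}

To state the quantitative version, define
\begin{align*}
N_Q(\delta)&=\sup\{|\langle Q,|u|^2\rangle|:\ u\in C_0^\infty,\ \|\Lambda_\delta^su\|_2\le1\},\\
\omega_Q(\delta)&=\Big(\sup_{\diam e\le\delta}\frac{\int_e|\Gamma_\delta|^2\,dx}{\delta^{n-2s}\Cp_{s,2}(\delta^{-1}e)}\Big)^{1/2}.
\end{align*}
We put $\omega_Q(\delta)=\infty$ unless $\Gamma_\delta\in L^2_\loc$.

\begin{mainthm}\label{TII}
Let $s>0$ and $Q\in\D'(\R^n)$. Then $N_Q(\delta)\asymp\omega_Q(\delta)$ uniformly in $\delta>0$. When $\Gamma_\delta\in L^2_\loc$, both are comparable to $N_{|\Gamma_\delta|^2}(\delta)^{1/2}$.

Consequently there is $c=c(n,s)$ with the following property. Given positive numbers $\epsilon$ and $C(\epsilon)$, let $\delta=(\epsilon/C(\epsilon))^{1/(2s)}$. Then \eqref{inf} implies $\omega_Q(\delta)\le c\,\epsilon$, and $\omega_Q(\delta)\le\epsilon/c$ implies \eqref{inf}.
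\end{mainthm}

The case $\delta=1$ is the form boundedness criterion for $(-\Delta)^s+Q$. It is a special case of the next theorem. For $1<p\le q<\infty$ put
$$
[F]_{s,p,q}=\sup_{\diam e\le1}\frac{\|F\|_{L^q(e)}}{\Cp_{s,p}(e)^{1/p}} .
$$

\begin{mainthm}\label{TIII}
Let $s,t>0$ and $1<p\le q<\infty$, and suppose that $\kappa=n/p-n/q<\min(s,t)$. A distribution $Q$ satisfies
\begin{equation}\label{bil}
|\langle Q,uv\rangle|\le A\,\|u\|_{s,p}\|v\|_{t,q'},\qquad u,v\in C_0^\infty,
\end{equation}
for some $A$ if and only if $Q$ is tempered, $\Lambda^{-t}Q\in L^q_\loc$, $\Lambda^{-s}Q\in L^{p'}_\loc$, and
\begin{equation}\label{two}
[\Lambda^{-t}Q]_{s,p,q}+[\Lambda^{-s}Q]_{t,q',p'}<\infty .
\end{equation}
The least $A$ is comparable to the sum in \eqref{two}.
\end{mainthm}

\begin{remark}
Inequality \eqref{bil} says that $Q$ is a multiplier from $H^{s,p}$ to $H^{-t,q}$. The restriction on $\kappa$ is vacuous for $p=q$, and in general it cannot be dropped. If $\kappa>s$, then $[F]_{s,p,q}<\infty$ forces $F=0$ by \eqref{ball} below, whereas every $Q\in C_0^\infty$ satisfies \eqref{bil} when $\kappa\le s+t$.
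\end{remark}

We turn to conditions on balls. For $j\ge0$ let
$$
b_j=2^{-js}\sup_x\, m_{B_{2^{-j}}(x)}\big(|\Gamma_{2^{-j}}|^2\big)^{1/2}.
$$

\begin{mainthm}\label{TIV}
Let $s>0$ and $\Gamma\in L^2_\unif$. Then, for all $j\ge0$,
$$
b_j\lesssim N_Q(2^{-j})\lesssim\Big(\sum_{i\ge j}b_i^2\Big)^{1/2}.
$$
\end{mainthm}

\begin{mainthm}\label{TV}
Let $s,\beta>0$, $\theta=s\frac{1-\beta}{1+\beta}$ and $Q\in\D'(\R^n)$. Then \eqref{tru} holds if and only if $\Gamma\in L^2_\unif$ and
\begin{align*}
&\sup_{x,\ 0<\delta\le1}\delta^{-n-2\theta}\int_{B_\delta(x)}|\Gamma|^2\,dy<\infty&&\text{if }\beta>1,\\
&\Gamma\in{\rm bmo}&&\text{if }\beta=1,\\
&\Gamma\in B^\theta_{\infty,\infty}&&\text{if }0<\beta<1 .
\end{align*}
\end{mainthm}

\section{Localization estimates}\label{S3}

We use the following standard facts, in which $s>0$ and $1<p\le q<\infty$.

(A) The kernel $G_s$ is positive and radially decreasing, has integral $1$, and satisfies $G_s\star G_t=G_{s+t}$. It is smooth off the origin and decays exponentially with all its derivatives. As $x\to0$, it is asymptotic to $c|x|^{s-n}$ if $s<n$ and to $c\log(1/|x|)$ if $s=n$. It is bounded if $s>n$. See \cite[Sec.~1.2]{AH}.

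(B) For a compact set $E$,
$$
\inf\{\|u\|_{s,p}^p:\ u\in C_0^\infty,\ u=1\text{ near }E\}\asymp\Cp_{s,p}(E)
$$
\cite[Corollary 3.3.4]{AH}. We need this only for $\diam E\le26$. If $sp>n$, both sides are then comparable to $1$ for nonempty $E$.

(C) The least constant in $\|Fu\|_q\le C\|u\|_{s,p}$ is comparable to $[F]_{s,p,q}$. This is the trace theorem \cite[Theorem 7.2.1]{AH}. Sets of diameter at most $1$ suffice because $\sum_{\nu}\|\zeta(\cdot-x_\nu)u\|_{s,p}^p\lesssim\|u\|_{s,p}^p$ for $\zeta\in C_0^\infty$ and a lattice $\{x_\nu\}$; see \cite{Str}, \cite{MS}.

(D) With $\kappa=n/p-n/q$ we have $H^{s,p}\subset H^{s-\kappa,q}$. Also, $\|u\|_{s,p}$ is comparable to the $L^p$ norm of $(\sum_j4^{js}|P_ju|^2)^{1/2}$; see \cite{Tr}. The embedding gives
\begin{equation}\label{iso}
|e|^{1/q}\lesssim\Cp_{s,p}(e)^{1/p}\qquad\text{if }\kappa<s .
\end{equation}
Dilating a cut-off function gives $\Cp_{s,p}(B_\rho)\lesssim\rho^{n-sp}$ for $\rho\le13$. Hence
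\begin{equation}\label{ball}
m_{B_\rho(x)}(|F|^q)^{1/q}\lesssim\rho^{\kappa-s}[F]_{s,p,q},\qquad0<\rho\le1 .
\end{equation}

(E) A \emph{symbol of order zero} is a scalar or $\ell^2$-valued function with $|\partial^\alpha\sigma(\xi)|\le C_\alpha(1+|\xi|)^{-|\alpha|}$ for all $\alpha$. The kernel of $\sigma(D)$ is $O(|x|^{-n-1})$ for $|x|\ge1$. The operator is bounded on $L^q(w)$ for $w\in A_1$, with norm controlled by the $C_\alpha$ and the $A_1$ constant \cite{GR}. Constants below may depend on the $C_\alpha$. For $0<\vartheta<1$, the weight $(M\chi_e)^\vartheta$ has $A_1$ constant at most $C(n,\vartheta)$ \cite{CR}.

Finally, covering $\R^n$ by cubes of side $2^{-j}$ shows that
\begin{equation}\label{conv}
\|k\star F\|_\infty\lesssim\sup_xm_{B_{2^{-j}}(x)}(|F|)
\quad\text{if}\quad|k(x)|\lesssim2^{jn}(1+2^j|x|)^{-n-1}.
\end{equation}

Now fix $e$ with $\diam e\le1$. Choose $x_0\in e$ and put $B^*=B_3(x_0)$. Let $K$ be the least integer with $2^{-K}<|e|/|B^*|$, and define
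$$
\Omega_k=\{M\chi_e>2^{-k}\},\qquad1\le k\le K .
$$
Thus $\Omega_k$ is the union of the balls $B$ with $|B\cap e|>2^{-k}|B|$. Such a ball has $|B|<2|B^*|$, so its radius is less than $6$. Therefore
\begin{equation}\label{nest}
\Omega_1\subset\dots\subset\Omega_K,\qquad B^*\subset\Omega_K\subset B_{13}(x_0),\qquad|e\setminus\Omega_1|=0 ,
\end{equation}
the last assertion by the Lebesgue density theorem. No constant below depends on $e$, $k$ or $K$.

\begin{lemma}\label{Lcap}
Let $1<p<r<\infty$ and $n/p-n/r<s$. Then
$$
\Cp_{s,p}(\Omega_k)^{1/p}\lesssim2^{k/r}\Cp_{s,p}(e)^{1/p},\qquad1\le k\le K .
$$
\end{lemma}

\begin{proof}
Choose $\tau$ with $n/p-n/r<\tau<\min(s,n)$, and then $p_0\in(1,p)$ with $n/p_0-n/r<\tau$. Put $M_0g=(M|g|^{p_0})^{1/p_0}$. We claim that if $g\ge0$, $B$ is a ball of radius $\rho\le6$, and $x\in B$, then
\begin{equation}\label{avg}
m_B\big((G_\tau\star g)^r\big)^{1/r}\lesssim G_\tau\star(M_0g)(x).
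\end{equation}
Write $g=g_1+g_2$ with $g_1=g\chi_{3B}$. Young's inequality for the kernel $|z|^{\tau-n}\chi_{\{|z|<4\rho\}}$ gives
$$
m_B\big((G_\tau\star g_1)^r\big)^{1/r}\lesssim\rho^\tau m_{3B}(g^{p_0})^{1/p_0}
\le\rho^\tau\inf_BM_0g\lesssim G_\tau\star(M_0g)(x).
$$
In the last step we used $G_\tau(z)\gtrsim|z|^{\tau-n}$ for $|z|\le12$.

For $g_2$, let $\phi_\rho=|B_\rho|^{-1}\chi_{B_\rho(0)}$. If $|z|\ge2\rho$, then $B_\rho(z)\cap B_{|z|}(0)$ contains a ball of radius $\rho/2$. Since $G_\tau$ is radially decreasing, it follows that $G_\tau(z)\le2^nG_\tau\star\phi_\rho(z)$. So for $y\in B$,
$$
G_\tau\star g_2(y)\le2^n\int G_\tau(z)\,(\phi_\rho\star g)(y-z)\,dz\le6^n\int G_\tau(z)\,Mg(x-z)\,dz .
$$
As $Mg\le M_0g$, this proves \eqref{avg}.

Now let $f\ge0$ satisfy $G_s\star f\ge1$ on $e$, and take $g=G_{s-\tau}\star f$. By Minkowski's inequality, $M_0g\le G_{s-\tau}\star M_0f$. Each $x\in\Omega_k$ lies in a ball $B$ of radius less than $6$ with $|B\cap e|>2^{-k}|B|$. For this ball, \eqref{avg} yields $2^{-k/r}\lesssim G_s\star(M_0f)(x)$. Hence
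$$
\Cp_{s,p}(\Omega_k)^{1/p}\lesssim2^{k/r}\|M_0f\|_p\lesssim2^{k/r}\|f\|_p,
$$
because $p_0<p$. It remains to take the infimum over $f$.
\end{proof}

The next lemma is a substitute for the mean value property. From now on, $\eta\in C_0^\infty(B_{1/2}(0))$ is a fixed function equal to $1$ near the origin.

\begin{lemma}\label{Lmean}
Let $t>0$, $h\in L^q$ and $0<\rho\le13$. If $\Lambda^th=0$ in $B_\rho(x)$, then $h$ has a continuous representative near $x$, and
$$
|h(x)|\lesssim\inf_{B_\rho(x)}Mh .
$$
\end{lemma}

\begin{proof}
Put $\lambda(\xi)=(\rho^2+|\xi|^2)^{t/2}$ and define $E$ by $\widehat E=(1-\varphi)/\lambda$. We have $|\partial^\alpha\widehat E(\xi)|\le C_\alpha(1+|\xi|)^{-t-|\alpha|}$ uniformly in $\rho$. Hence $E_1=(1-\eta)E$ stays in a bounded subset of the Schwartz class. Moreover,
$$
\lambda(D)(\eta E)=\delta_0-k,\qquad\widehat k=\varphi+\lambda\widehat{E_1},
$$
where $\delta_0$ is the Dirac mass. We claim that, uniformly in $\rho$,
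\begin{equation}\label{decay}
|k(z)|\lesssim(1+|z|)^{-n-t}.
\end{equation}
Only the term $\lambda\widehat{E_1}$ needs attention. Its derivatives of order $|\alpha|$ are bounded by $C_{\alpha,L}(\rho+|\xi|)^{t-|\alpha|}(1+|\xi|)^{-L}$ for every $L$, so \eqref{decay} is clear for $|z|\le1$. Let $|z|>1$ and fix an integer $L>n+t$. If $\rho|z|\ge1$, then $L$ integrations by parts give the bound $C|z|^{-L}\rho^{n+t-L}\le C|z|^{-n-t}$. If $\rho|z|<1$, split the Fourier integral with the cut-off $\varphi(|z|\xi)$. Estimate the inner part by absolute values, and integrate by parts $L$ times in the outer part. Both parts are $O(|z|^{-n-t})$.

Set $E_\rho(z)=\rho^{t-n}(\eta E)(z/\rho)$ and $k_\rho(z)=\rho^{-n}k(z/\rho)$. Then $\Lambda^tE_\rho=\delta_0-k_\rho$, and $E_\rho$ is supported in $B_{\rho/2}(0)$. Therefore
$$
h-k_\rho\star h=E_\rho\star\Lambda^th=0\qquad\text{in }B_{\rho/2}(x).
$$
The function $k_\rho\star h$ is continuous, and by \eqref{decay},
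$$
|k_\rho\star h(x)|\lesssim\sum_{i\ge0}2^{-it}m_{B_{2^i\rho}(x)}(|h|)\lesssim\inf_{B_\rho(x)}Mh .\qedhere
$$
\end{proof}

\begin{lemma}\label{Lgain}
Let $t>0$, $1<q<\infty$ and $1\le k\le K$. If $h\in L^q$ and $\Lambda^th=0$ in $\Omega_k$, then
$$
\|h\|_{L^q(e)}\lesssim2^{-k/q}\|h\|_q .
$$
\end{lemma}

\begin{proof}
For $x\in\Omega_k$ let $B(x)$ be the ball centered at $x$ of radius $\operatorname{dist}(x,\Omega_k^c)\le13$. By Lemma~\ref{Lmean} we may take $h$ continuous in $\Omega_k$, and $|h(x)|\le C_0\inf_{B(x)}Mh$ there. For $a>0$ put
$$
Z_a=\{x\in e\cap\Omega_k:\ |h(x)|>C_0a\}.
$$
If $x\in Z_a$, then $B(x)\subset\{Mh>a\}$. Choose disjoint balls $B_i=B(x_i)$, $x_i\in Z_a$, such that the balls $5B_i$ cover $Z_a$. Each $5B_i$ contains a point outside $\Omega_k$, so $|e\cap5B_i|\le2^{-k}|5B_i|$. Thus
$$
|Z_a|\le5^n2^{-k}\sum_i|B_i|\le5^n2^{-k}\,|\{Mh>a\}| .
$$
Integrate against $a^{q-1}\,da$, and use $|e\setminus\Omega_k|=0$ and the maximal theorem.
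\end{proof}

\begin{lemma}\label{Lsym}
Let $1<p\le q<\infty$ and $n/p-n/q<s$. For every symbol $\sigma$ of order zero,
$$
[\sigma(D)F]_{s,p,q}\lesssim[F]_{s,p,q},\qquad\|\sigma(D)F\|_{L^q_\unif}\lesssim\|F\|_{L^q_\unif}.
$$
\end{lemma}

\begin{proof}
By the kernel bound in (E),
$$
|\sigma(D)(F-F\chi_{B^*})|\lesssim\|F\|_{L^q_\unif}\qquad\text{on }B_2(x_0).
$$
Together with boundedness on $L^q$, this gives the second inequality. Write $[F]=[F]_{s,p,q}$. By \eqref{iso} and \eqref{ball}, the same term has $L^q(e)$ norm at most $C[F]\Cp_{s,p}(e)^{1/p}$.

Choose $r>q$ with $n/p-n/r<s$, and choose $\vartheta\in(q/r,1)$. The weight $w=(M\chi_e)^\vartheta$ equals $1$ a.e.\ on $e$. By (E) and \eqref{nest},
$$
\int_e|\sigma(D)(F\chi_{B^*})|^q\,dx\lesssim\int_{B^*}|F|^qw\,dx\lesssim\sum_{k=1}^K2^{-k\vartheta}\int_{\Omega_k}|F|^q\,dx .
$$
Cover $B_{13}(x_0)$ by a bounded number of closed cubes of diameter $1$. Inner regularity of the integral and Lemma~\ref{Lcap} give
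$$
\int_{\Omega_k}|F|^q\,dx\lesssim[F]^q\Cp_{s,p}(\Omega_k)^{q/p}\lesssim[F]^q\,2^{kq/r}\Cp_{s,p}(e)^{q/p}.
$$
The resulting series converges because $\vartheta>q/r$.
\end{proof}

\section{Nonnegative potentials}\label{S4}

In this section $\Cp=\Cp_{s,2}$. We begin with three properties of $N_Q$ that hold for any $Q$. First, $N_Q$ is nondecreasing and $N_Q(2\delta)\le4^sN_Q(\delta)$. Second, the dilate $Q^\delta(x)=\delta^{2s}Q(\delta x)$ satisfies
\begin{equation}\label{scale}
N_{Q^\delta}(\rho)=N_Q(\delta\rho),\qquad\Lambda_\rho^{-s}Q^\delta=\delta^s\,\Gamma_{\delta\rho}(\delta\,\cdot),
\end{equation}
the latter for tempered $Q$. Third, $|\xi|^{2s}+\delta^{-2s}\asymp(\delta^{-2}+|\xi|^2)^s$. So for some $c=c(s)$, and with $C(\epsilon)=\epsilon\delta^{-2s}$,
\begin{equation}\label{epsN}
N_Q(\delta)\le\epsilon/c\ \Longrightarrow\ \eqref{inf}\ \Longrightarrow\ N_Q(\delta)\le c\,\epsilon .
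\end{equation}
It follows that $Q$ is infinitesimally form bounded if and only if $N_Q(\delta)\to0$ as $\delta\to+0$. It also follows that \eqref{tru} is equivalent to
\begin{equation}\label{truN}
N_Q(\delta)=O(\delta^{2s/(1+\beta)}),\qquad0<\delta\le1 .
\end{equation}

The next proposition collects the facts we need about nonnegative potentials. They are essentially known; compare \cite[Sec.~4]{MV4} and \cite{Ch}. We write $V(E)=\int_EV\,dx$ and $\Cp^\delta(e)=\delta^{n-2s}\Cp(\delta^{-1}e)$.

\begin{proposition}\label{Ppos}
Let $0\le V\in L^1_\loc$.

{\rm(a)} $N_V(\delta)\asymp\sup_{\diam e\le\delta}V(e)/\Cp^\delta(e)$.

{\rm(b)} $N_V(1)\lesssim\sum_{i\ge0}2^{i(n-2s)}\sup_xV(B_{2^{-i}}(x))$.

{\rm(c)} $N_V(\delta)\to0$ as $\delta\to+0$ if and only if $V\in L^1_\unif$ and, in case $2s\le n$,
$$
R(\delta):=\sup_{\diam e\le\delta}\frac{V(e)}{\Cp(e)}\longrightarrow0 .
$$
\end{proposition}

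\begin{proof}
Part (a) is (C) combined with \eqref{scale}. By the dual definition of capacity \cite[Theorem 2.2.7]{AH} and dilation,
\begin{equation}\label{energy}
\frac1{\Cp^\delta(e)}=\inf_\nu\iint G^\delta(x-y)\,d\nu(x)\,d\nu(y),
\end{equation}
where $\nu$ runs over probability measures on $e$, and $G^\delta(z)=\delta^{2s-n}G_{2s}(z/\delta)$ is the kernel of $\Lambda_\delta^{-2s}$.

For (b), take $\delta=1$ and $d\nu=V\chi_e\,dx/V(e)$. If $\diam e\le1$, we obtain
$$
\frac{V(e)}{\Cp(e)}\le\sup_x\int_{B_1(x)}G_{2s}(x-y)V(y)\,dy .
$$
By (A), $G_{2s}\lesssim\sum_{i\ge0}2^{i(n-2s)}\chi_{B_{2^{-i}}(0)}$ on $B_1(0)$, and (b) follows from (a).

For (c), note that finiteness of $N_V$ implies $V\in L^1_\unif$. If $2s>n$, then $G_{2s}$ is bounded, so $\Cp^\delta(e)\gtrsim\delta^{n-2s}$. Hence $N_V(\delta)\lesssim\delta^{2s-n}\|V\|_{L^1_\unif}$ for $\delta\le1$.

Let $2s\le n$. For $\delta\le1$, \eqref{energy} and Plancherel's theorem give $\Cp^\delta\ge\Cp$, so $N_V(\delta)\lesssim R(\delta)$. Conversely, fix $\rho>0$. By (A), $G^\rho(z)/G_{2s}(z)\to1$ as $z\to0$. Thus $\Cp^\rho(e)\le2\Cp(e)$ for all $e$ of sufficiently small diameter. Part (a) now gives $\limsup_{\delta\to+0}R(\delta)\lesssim N_V(\rho)$, and we let $\rho\to+0$.
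\end{proof}

\section{Form boundedness and the infinitesimal criterion}\label{S5}

\begin{proof}[Proof of Theorem~\ref{TIII}]
The statement is unchanged when $(s,p)$ and $(t,q')$ are interchanged, since $n/q'-n/p'=\kappa$.

\emph{Necessity.} Assume \eqref{bil}. By symmetry it suffices to estimate $\Lambda^{-t}Q$. Let $\Omega$ be an open subset of a ball of radius $13$, and let $v\in C_0^\infty(\Omega)$. If $u=1$ near the support of $v$, then $uv=v$. So (B) gives
\begin{equation}\label{test}
|\langle Q,v\rangle|\lesssim A\Cp_{s,p}(\Omega)^{1/p}\|\Lambda^tv\|_{q'} .
\end{equation}
By the Hahn--Banach theorem there is $h_\Omega\in L^q(\R^n)$ with
\begin{equation}\label{ext}
\Lambda^th_\Omega=Q\ \text{ in }\Omega,\qquad\|h_\Omega\|_q\lesssim A\Cp_{s,p}(\Omega)^{1/p}.
\end{equation}
Apply \eqref{test} to unit balls and sum over a partition of unity. With an integer $L\ge t$, we find for every $x\in\R^n$ and $\phi\in C_0^\infty$ that
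\begin{equation}\label{temp}
|\langle Q,\phi\rangle|\lesssim A\sup_y\,(1+|y-x|)^{n+1}\sum_{|\alpha|\le L}|\partial^\alpha\phi(y)| .
\end{equation}
Thus $Q$ is tempered, and we may define $F=\Lambda^{-t}Q$. The same estimate holds for $\Lambda^th$, $h\in L^q$, with $\|h\|_q$ in place of $A$.

Fix $e$ with $\diam e\le1$, take the sets $\Omega_k$ of Sec.~\ref{S3}, and put $h_k=h_{\Omega_k}$. Then
\begin{equation}\label{tele}
F=h_1+\sum_{k=1}^{K-1}(h_{k+1}-h_k)+(F-h_K).
\end{equation}
Consider the last term first. By \eqref{nest} and \eqref{ext}, $\|h_K\|_q\lesssim A$. So the distribution $T=Q-\Lambda^th_K$ satisfies \eqref{temp}, and it vanishes in $B^*$. On $B_2(x_0)$ we therefore have
$$
F-h_K=G_t\star T=\big((1-\eta)G_t\big)\star T .
$$
Since $(1-\eta)G_t$ is a Schwartz function, \eqref{temp} bounds the right side by $CA$. This shows that $F\in L^q_\loc$. By \eqref{iso} it also shows that
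$$
\|F-h_K\|_{L^q(e)}\lesssim A|e|^{1/q}\lesssim A\Cp_{s,p}(e)^{1/p}.
$$

Since $\kappa<s$, there is $r>q$ with $n/p-n/r<s$. By \eqref{ext} and Lemma~\ref{Lcap},
$$
\|h_k\|_q\lesssim A\,2^{k/r}\Cp_{s,p}(e)^{1/p}.
$$
This takes care of $h_1$. Moreover, $\Lambda^t(h_{k+1}-h_k)=0$ in $\Omega_k$, so Lemma~\ref{Lgain} gives
$$
\|h_{k+1}-h_k\|_{L^q(e)}\lesssim A\,2^{-k(1/q-1/r)}\Cp_{s,p}(e)^{1/p}.
$$
Summing in \eqref{tele}, we conclude that $[F]_{s,p,q}\lesssim A$.

\emph{Sufficiency.} Assume \eqref{two}. Put $F=\Lambda^{-t}Q$ and $[F]=[F]_{s,p,q}$. For $u,v\in C_0^\infty$,
$$
uv=\sum_{j\ge3}S_{j-3}u\,P_jv+\sum_{j\ge3}P_ju\,S_{j-3}v+\sum_{|i-j|\le2}P_iu\,P_jv ,
$$
with convergence in the Schwartz class. Denote the pairings of $Q$ with these three sums by $I_1$, $I_2$, $I_3$.

The spectrum of $S_{j-3}u\,P_jv$ lies in $2^{j-2}\le|\xi|\le2^{j+2}$. Take a radial $\psi\in C_0^\infty(\R^n\setminus\{0\})$ equal to $1$ for $\frac14\le|\xi|\le4$. The functions
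$$
\sigma_j(\xi)=2^{-jt}\psi(2^{-j}\xi)(1+|\xi|^2)^{t/2},\qquad j\ge3,
$$
form an $\ell^2$-valued symbol $\sigma$ of order zero, and
$$
I_1=\sum_{j\ge3}\int\sigma_j(D)F\cdot S_{j-3}u\cdot2^{jt}P_jv\,dx .
$$
With $f=\Lambda^su$ we have $|S_ju|\lesssim G_s\star Mf$ for all $j$. We apply the inequalities of Cauchy--Schwarz and H\"older, then (D), (C) and Lemma~\ref{Lsym}:
\begin{align*}
|I_1|&\lesssim\big\|\,|\sigma(D)F|\,(G_s\star Mf)\big\|_q\,\|v\|_{t,q'}\\
&\lesssim[F]\,\|Mf\|_p\|v\|_{t,q'}\lesssim[F]\,\|u\|_{s,p}\|v\|_{t,q'} .
\end{align*}
By symmetry, $|I_2|\lesssim[\Lambda^{-s}Q]_{t,q',p'}\|u\|_{s,p}\|v\|_{t,q'}$.

For $I_3$, apply \eqref{conv} to the kernel of $2^{-jt}P_j\Lambda^t$ and use \eqref{ball}. This gives $\|P_jQ\|_\infty\lesssim2^{j(s+t-\kappa)}[F]$. Since $s+t>\kappa$, the same bound holds for $S_{j+4}Q$. If $|i-j|\le2$, the spectrum of $P_iu\,P_jv$ lies in $|\xi|\le2^{j+4}$, so $Q$ may be replaced by $S_{j+4}Q$ in the pairing. By (D),
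\begin{align*}
|I_3|&\lesssim[F]\sum_{|i-j|\le2}\int2^{i(s-\kappa)}|P_iu|\;2^{jt}|P_jv|\,dx\\
&\lesssim[F]\,\|u\|_{s-\kappa,q}\|v\|_{t,q'}\lesssim[F]\,\|u\|_{s,p}\|v\|_{t,q'} .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TII}]
Take $p=q=2$ and $t=s$ in Theorem~\ref{TIII}. By polarization, the least $A$ in \eqref{bil} lies between $N_Q(1)$ and $2N_Q(1)$. Hence $N_Q(1)\asymp\omega_Q(1)$. Applying this to $Q^\delta$ and using \eqref{scale}, we get $N_Q(\delta)\asymp\omega_Q(\delta)$. The remaining assertions follow from Proposition~\ref{Ppos}(a) and \eqref{epsN}.
\end{proof}

Theorem~\ref{TII} involves a different function $\Gamma_\delta$ at each scale, and we now compare these functions with $\Gamma$. For $j\ge0$ put $F_j=\Gamma_{2^{-j}}$, and introduce the norms
$$
X_j(F)=N_{|F|^2}(2^{-j})^{1/2},\qquad Y_j(F)=2^{-js}\sup_xm_{B_{2^{-j}}(x)}(|F|^2)^{1/2}.
$$
By \eqref{ball}, (C) and dilation, $Y_j\lesssim X_j$. So Theorem~\ref{TII} gives
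\begin{equation}\label{bN}
b_j=Y_j(F_j)\lesssim X_j(F_j)\asymp N_Q(2^{-j}).
\end{equation}
Let $Z_j$ denote either $X_j$ or $Y_j$. For a finite measure $\nu$ and a symbol $\sigma$ of order zero,
\begin{equation}\label{Z}
\begin{gathered}
Z_j(F)\le2^{-js}\|F\|_\infty,\qquad Z_j(\nu\star F)\le\|\nu\|\,Z_j(F),\\
Z_j(\sigma(2^{-j}D)F)\lesssim Z_j(F).
\end{gathered}
\end{equation}
The first inequality is immediate. The second follows from translation invariance and Minkowski's inequality. The third is Lemma~\ref{Lsym} after a dilation.

\begin{lemma}\label{Lscale}
Let $\Gamma\in L^2_\unif$ and $j\ge0$.

{\rm(a)} $F_j=\nu_j\star\Gamma$ for a measure $\nu_j$ with $\|\nu_j\|\lesssim1$. Hence $F_j\in L^2_\unif$ and $Z_j(F_j)\lesssim Z_j(\Gamma)$.

{\rm(b)} If $\sigma$ is a scalar symbol of order zero and $g=\sigma(D)\Gamma$, then
\begin{equation}\label{pieces}
\|P_jg\|_\infty\lesssim2^{js}b_j,\qquad Z_j(g-S_jg)\lesssim Z_j(F_j),
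\end{equation}
and consequently
\begin{equation}\label{march}
Z_j(g)\lesssim Z_j(F_j)+\sum_{i=0}^j2^{(i-j)s}b_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=2^{-j}$. For (a) we use a classical device \cite[Ch.~V, Sec.~3]{St}. The multiplier that takes $\Gamma$ to $F_j$ is
$$
\Big(\frac{1+|\xi|^2}{\delta^{-2}+|\xi|^2}\Big)^{s/2}=\sum_{l\ge0}\binom{s/2}{l}\Big(-\frac{1-\delta^2}{1+|\delta\xi|^2}\Big)^l .
$$
The binomial coefficients are absolutely summable because $s>0$, and $(1+|\delta\xi|^2)^{-1}$ is the Fourier transform of a probability measure. This proves (a).

For (b), we have $g=\sigma_\delta(\delta D)F_j$, where
$$
\sigma_\delta(\xi)=\sigma(\xi/\delta)\Big(\frac{1+|\xi|^2}{\delta^2+|\xi|^2}\Big)^{s/2}.
$$
On $|\xi|\ge\frac12$ this function satisfies the estimates of order zero uniformly in $\delta\le1$. For $\delta=1$ it satisfies them everywhere. So the first bound in \eqref{pieces} follows from \eqref{conv}. The second follows from \eqref{Z} applied to $(1-\varphi)\sigma_\delta$. Finally, $g=(g-S_jg)+\sum_{i\le j}P_ig$, and \eqref{march} follows from \eqref{pieces} and the first inequality in \eqref{Z}.
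\end{proof}

\begin{proof}[Proof of Theorem~\ref{TI}]
Suppose (i) holds. Then $N_Q(1)<\infty$ and $N_Q(2^{-j})\to0$. By Theorem~\ref{TII}, $\Gamma\in L^2_\unif$. For any scalar symbol $\sigma$ of order zero, \eqref{march} and \eqref{bN} give
$$
X_j(\sigma(D)\Gamma)\lesssim\sum_{i=0}^j2^{(i-j)s}N_Q(2^{-i})\longrightarrow0 .
$$
The choice $\sigma=1$ proves (ii). If $s$ is an integer, put
$$
\sigma_\alpha(\xi)=(i\xi)^\alpha(1+|\xi|^2)^{-s/2},\qquad|\alpha|\le s .
$$
The choice $\sigma=c_\alpha\sigma_\alpha$ proves (iv), with the stated functions $g_\alpha$.

If (ii) holds, then $\Gamma\in L^2_\unif$. By \eqref{bN} and Lemma~\ref{Lscale}(a), $N_Q(2^{-j})\lesssim X_j(\Gamma)\to0$, which is (i). The equivalence of (ii) and (iii) is Proposition~\ref{Ppos}(c).

If (iv) holds, then $g_\alpha\in L^2_\unif$, so $Q$ is tempered and
$$
F_j=\sum_{|\alpha|\le s}2^{-j(s-|\alpha|)}\sigma_\alpha(2^{-j}D)g_\alpha .
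$$
By \eqref{Z}, $X_j(F_j)\lesssim\sum_\alpha X_j(g_\alpha)\to0$. Theorem~\ref{TII} now gives (i).
\end{proof}

\section{Subordination criteria}\label{S6}

\begin{proof}[Proof of Theorem~\ref{TIV}]
The lower bound is \eqref{bN}. By \eqref{scale}, replacing $Q$ with $Q^{\delta}$, $\delta=2^{-j}$, replaces $N_Q(1)$ with $N_Q(2^{-j})$ and $b_i$ with $b_{i+j}$. By Lemma~\ref{Lscale}(a) it preserves the hypothesis. So it suffices to prove the upper bound for $j=0$. Theorem~\ref{TII}, Proposition~\ref{Ppos}(b) and \eqref{march} give
$$
N_Q(1)^2\lesssim N_{|\Gamma|^2}(1)\lesssim\sum_{i\ge0}Y_i(\Gamma)^2
\lesssim\sum_{i\ge0}\Big(\sum_{l=0}^i2^{(l-i)s}b_l\Big)^2\lesssim\sum_{l\ge0}b_l^2 .
$$
The last step is Young's inequality for sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TV}]
In this proof the constants may depend on $Q$. Note that $-s<\theta<s$ and $s+\theta=2s/(1+\beta)$. By \eqref{truN} and Theorems~\ref{TII} and~\ref{TIV}, property \eqref{tru} holds if and only if $\Gamma\in L^2_\unif$ and
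\begin{equation}\label{bj}
b_j\lesssim2^{-j(s+\theta)},\qquad j\ge0 .
\end{equation}
We assume $\Gamma\in L^2_\unif$ and identify condition \eqref{bj}.

Let $\beta>1$, so that $\theta<0$. The Morrey condition in the theorem says that $Y_j(\Gamma)\lesssim2^{-j(s+\theta)}$. It implies \eqref{bj} by Lemma~\ref{Lscale}(a). It follows from \eqref{bj} by \eqref{march}, since $\sum_{i\le j}2^{-i\theta}\lesssim2^{-j\theta}$.

Let $\beta\le1$, so that $0\le\theta<s$. We claim that \eqref{bj} is equivalent to the pair of conditions
\begin{equation}\label{pair}
\|P_j\Gamma\|_\infty\lesssim2^{-j\theta},\qquad Y_j(\Gamma-S_j\Gamma)\lesssim2^{-j(s+\theta)},\qquad j\ge0 .
\end{equation}
They follow from \eqref{bj} by \eqref{pieces}. For the converse, write
$$
F_j=\nu_j\star(\Gamma-S_j\Gamma)+\sum_{i=0}^j\nu_j\star P_i\Gamma .
$$
For $i\le j$ and $|\xi|\le4$, all derivatives of $\xi\mapsto\widehat\nu_j(2^i\xi)$ are $O(2^{(i-j)s})$, provided that $|\xi|\ge\frac14$ when $i\ge1$. Inserting a smooth cut-off equal to $1$ on the spectrum of $P_i\Gamma$, we get
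$$
\|\nu_j\star P_i\Gamma\|_\infty\lesssim2^{(i-j)s}\|P_i\Gamma\|_\infty .
$$
Thus \eqref{Z} and \eqref{pair} give
$$
b_j\lesssim2^{-j(s+\theta)}+2^{-js}\sum_{i=0}^j2^{(i-j)s}2^{-i\theta}\lesssim2^{-j(s+\theta)},
$$
because $\theta<s$. This proves the claim.

If $\theta>0$, the first condition in \eqref{pair} says that $\Gamma\in B^\theta_{\infty,\infty}$, and it implies the second by summation.

Let $\theta=0$. If \eqref{pair} holds, Bernstein's inequality gives $\|\nabla S_j\Gamma\|_\infty\lesssim2^j$. Hence both $S_j\Gamma$ and $\Gamma-S_j\Gamma$ have bounded $L^2$ mean oscillation over balls of radius $2^{-j}$, uniformly in $j$. So $\Gamma\in{\rm bmo}$.

Conversely, let $\Gamma\in{\rm bmo}$ and let $B$ be a ball of radius $2^{-j}$. Then $m_{2^lB}(|\Gamma-m_B(\Gamma)|)\lesssim1+l$ for $l\ge0$. The kernel of $S_j$ has integral $1$ and decays rapidly, so $|S_j\Gamma-m_B(\Gamma)|\lesssim1$ on $B$. The same holds for $S_{j-1}\Gamma$ if $j\ge1$. This gives the second condition in \eqref{pair}, and also the first for $j\ge1$. For $j=0$ the first follows from \eqref{conv}.
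\end{proof}

\end{document}
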